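# Thermal Casimir pressure with arbitrary boundary conditions and geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a massless scalar or electromagnetic field in thermal equilibrium in a vacuum region of arbitrary shape. The walls may be inhomogeneous, anisotropic, non-local, dispersive or absorbing, and certain nonlinear walls are also allowed. We prove that, at every point of a mirror plane of the region, the pressure lies between its values for periodic and antiperiodic boundary conditions, and that these are the only extremal conditions. For the scalar field we prove that, in every geometry, the lower bound changes sign only once as the temperature grows. For parallel plates the critical temperature is $1.520\ldots/L$, and the sum of energy density and pressure on the midplane is non-negative for all boundary conditions exactly when $T\ge 1/L$. At distance $R$ from walls of any shape the pressure is positive whenever $T\ge1.220/R$. This constant cannot be lowered to $1.219$.

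## 1 Introduction

The sign of the Casimir force [1] depends on the boundary conditions. Asorey and Muñoz-Castañeda [2] examined the four-parameter family of lossless, frequency-independent conditions for a scalar field between homogeneous, isotropic plates. At zero temperature they found the strongest attraction for periodic conditions and the strongest repulsion for antiperiodic ones. Muñoz-Castañeda, Santamaría-Sanz, Donaire and Tello-Fraile [3] studied the same family at finite temperature. They observed the same extremes numerically and inferred a critical temperature $T_c^P$, above which every member of the family is repulsive.

Other known bounds concern different settings. Passivity limits the force between two separate mirrors that reflect specularly [4,5]. Operator inequalities limit the Casimir–Polder force exerted by any structure inside a prescribed domain [6]. Quantum energy inequalities limit the energy density in terms of the largest vacuum ball around a point [7]. Reflection arguments show that mirror-image bodies attract [8,9]. None of these gives the range of the thermal pressure for general walls, or the temperature at which negative pressure becomes impossible.

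In this article we prove the main result of Ref. [3] and remove its restrictions on the walls and on the geometry. We show that periodic and antiperiodic conditions are extremal point by point in every mirror-symmetric region, for both the scalar and the electromagnetic field. For the scalar field we then show that a single critical temperature exists in any region. Finally we evaluate it for parallel plates and for the least favourable geometry.

Two classical tools are used: Dirichlet–Neumann bracketing, and the reproducing kernel formed by the difference of the Neumann and Dirichlet Green functions [10]. The critical temperature in a general region requires, in addition, a new inequality comparing Green functions at different imaginary frequencies.

Section 2 defines the boundary conditions and the local pressure. Section 3 finds the extremal conditions, Section 4 treats the critical temperature, and Section 5 contains the conclusions. The frequency inequality and the formulas for a ball are derived in two appendices. We set $\hbar=c=k_B=1$.

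## 2 Basic formulas

### 2.1 Quantum fields with general boundary conditions

Let $\Omega\subset\mathbb R^3$ be an open vacuum region. At temperature $T=1/\beta$ the Euclidean field lives on $M=S^1_\beta\times\Omega$, with coordinates $(\tau,x,y,z)$. For $T=0$ the circle is replaced by a line.

We treat both fields together. The potential $A$ is a function $\phi$ in the scalar case and a one-form in the electromagnetic case. The field strength $F=dA$ has components $F_I$, where $I$ is one index or a pair of indices. The number of polarizations is $\nu=1$ or $\nu=2$, respectively. Results for a complex scalar are given per real component.

Let $\mathcal E=\{A\in L^2(M):dA\in L^2(M)\}$, and let $\mathcal E_0$ be the closure of $C_c^\infty(M)$ in the graph norm. Define
$$
\mathcal N=\overline{d\mathcal E},\qquad \mathcal D=\overline{d\mathcal E_0},\qquad \mathcal H=\mathcal N\ominus\mathcal D,
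$$
with orthogonal projections $\Pi_N$, $\Pi_D$ and $\Pi_{\mathcal H}$. The covariance $C=\langle FF^*\rangle$ equals $\Pi_N$ for Neumann conditions and $\Pi_D$ for Dirichlet conditions. We call a boundary condition *admissible* if
$$
\Pi_D\le C\le\Pi_N. \tag{1}
$$
The admissible covariances form a convex, weakly closed set. It contains the following classes.

**Linear walls.** Suppose the action is $\frac12\|dA\|^2+\frac12\mathcal B(A)$ on a subspace $\mathcal V$ with $C_c^\infty\subset\mathcal V\subset\mathcal E$. Here $\mathcal B$ is any non-negative quadratic form that vanishes on $C_c^\infty$. The covariance is
$$
\langle g,Cg\rangle=\sup_{A\in\mathcal V}\left[2\,\mathrm{Re}\langle g,dA\rangle-\|dA\|^2-\mathcal B(A)\right]. \tag{2}
$$
Restricting $A$ to $C_c^\infty$ gives the first inequality in (1). Dropping $\mathcal B$ and enlarging $\mathcal V$ to $\mathcal E$ gives the second.

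The family of Refs. [2,3] is a special case. It is defined by $\varphi-ia\dot\varphi=U(\varphi+ia\dot\varphi)$, where $\varphi$ and $\dot\varphi$ collect the values and outward derivatives on the two plates. The matrix $U\in U(2)$ has eigenvalues $e^{i\psi}$ with $0\le\psi\le\pi$. Along each eigenvector this is a Robin condition with coefficient $b=a^{-1}\tan(\psi/2)\in[0,\infty]$, so $\mathcal B\ge0$.

In general $\mathcal B$ may vary along the wall and may couple distant points of it. It may also be non-local in $\tau$, which describes dispersion and absorption.

**Comment on the electromagnetic field.** Here $\Pi_D$ describes a perfect electric conductor and $\Pi_N$ a perfect magnetic conductor. A passive reciprocal medium has positive permittivity and permeability at imaginary frequency, so its Euclidean action is non-negative. Minimizing that action inside the bodies, at fixed boundary values, produces a form $\mathcal B$ of the above type. No separation into TE and TM modes is needed.

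**Nonlinear walls.** Take real orthonormal vectors $h_1,\dots,h_n\in\mathcal H$. Since they are orthogonal to $\mathcal D$, the variables $X_i=\langle h_i,F\rangle$ depend only on boundary values. In the Neumann state they are independent standard Gaussians. Adding a boundary action $V(X)$ gives
$$
C=\Pi_N-\sum_{i,j}\big(\delta_{ij}-\langle X_iX_j\rangle_V\big)\,|h_i\rangle\langle h_j|.
$$
Thus (1) holds whenever the matrix $\langle X_iX_j\rangle_V$ is at most the identity. This is so in two cases.

- If $V$ is even and convex, it is the Brascamp–Lieb inequality [11].
- If $e^{-V}$ is the Fourier transform of a finite positive measure, it follows by integrating the Gaussian identity
$$\langle(v\cdot X)^2e^{ik\cdot X}\rangle=\big(|v|^2-(v\cdot k)^2\big)e^{-|k|^2/2}$$
against that measure. This is the argument familiar from sine-Gordon models [12].

Weak limits of these covariances are admissible too.

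**Restriction to a subregion.** Let $\Omega'\subset\Omega$. For $g$ supported in $S^1_\beta\times\Omega'$, formula (2) gives
$$
\langle g,\Pi_D'g\rangle\le\langle g,\Pi_Dg\rangle\le\langle g,\Pi_Ng\rangle\le\langle g,\Pi_N'g\rangle. \tag{3}
$$
An admissible covariance therefore stays admissible on every subregion. In particular, the thermal covariance $\Pi_0$ of empty space restricts to an admissible covariance $C_0$ on $M$.

### 2.2 The local pressure

Every $h\in\mathcal H$ satisfies $dh=0$ and $d^*h=0$, so its components are harmonic. Evaluation at a point $p\in M$ is therefore a bounded functional,
$$
h_I(p)=\langle k_{I,p},h\rangle,\qquad k_{I,p}\in\mathcal H .
$$
By (1), $C=\Pi_D+K$ with $0\le K\le\Pi_{\mathcal H}$. Hence $C-C_0$ acts only on $\mathcal H$ and has a smooth kernel. Its diagonal,
$$
Q_I(C)=\langle k_{I,p},(C-C_0)k_{I,p}\rangle, \tag{4}
$$
is the point-split value of $F_I(p)^2$ relative to empty space at the same temperature.

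We use the canonical stress tensor for the scalar and the Maxwell tensor for the electromagnetic field. In real time $\dot\phi^2=-F_\tau^2$ and $E_a^2=-F_{\tau a}^2$. The pressure $P=\langle T_{xx}\rangle$ and the energy density $\rho$ then satisfy
$$
P=P_{bb}+\frac12\sum_{I\ni x}Q_I-\frac12\sum_{I\not\ni x}Q_I,\qquad P_{bb}=\frac{\nu\pi^2T^4}{90}, \tag{5}
$$
$$
\rho+P=4P_{bb}+\sum_{I\ni x,\ I\not\ni\tau}Q_I-\sum_{I\ni\tau,\ I\not\ni x}Q_I. \tag{6}
$$
In the absence of energy flux, (6) is the null energy along the $x$ axis.

As in Ref. [3], $P$ includes the radiation between the walls, and $P>0$ is called repulsive. If the same radiation also presses on the walls from outside, the net pressure is $P-P_{bb}$.

## 3 Extremal boundary conditions at finite temperature

### 3.1 Bounds for an arbitrary region

Set $\delta_I^N=Q_I(\Pi_N)$ and $\delta_I^D=-Q_I(\Pi_D)$. By (3), these numbers are non-negative and do not increase when $\Omega$ is enlarged. By (1),
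$$-\delta_I^D\le Q_I(C)\le\delta_I^N .$$
Every admissible boundary condition therefore obeys
$$
P_-\le P\le P_+, \tag{7}
$$
where
$$
P_-=P_{bb}-\frac12\sum_{I\ni x}\delta_I^D-\frac12\sum_{I\not\ni x}\delta_I^N,\qquad
P_+=P_{bb}+\frac12\sum_{I\ni x}\delta_I^N+\frac12\sum_{I\not\ni x}\delta_I^D. \tag{8}
$$
These bounds mix two different boundary conditions. We now show that in a symmetric region each is nevertheless attained by a single condition.

### 3.2 Mirror-symmetric regions

Let $\Omega$ be connected and invariant under the reflection $\Theta:x\mapsto-x$. Examples are a slab, a ball, and the exterior of two mirror-image bodies. Admissible conditions on $\Omega$ need not share this symmetry.

Define the *periodic* and *antiperiodic* conditions by $\mathcal B=0$ and
$$
\mathcal V_\pm=\{A\in\mathcal E:\ A\mp\Theta^*A\in\mathcal E_0\}. \tag{9}
$$
They glue each point of the wall to its mirror image, with sign $+$ or $-$. They are lossless and frequency independent, and for a slab they are the usual conditions of these names.

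**Extremality.** *At every point of the plane $x=0$ and at every temperature, $P_-$ is the periodic pressure and $P_+$ is the antiperiodic pressure. The same two conditions respectively minimize and maximize $\rho+P$ there.*

To prove this, split $\mathcal H=\mathcal H_+\oplus\mathcal H_-$ into even and odd parts under $\Theta^*$, with projections $\Pi_\pm$. The space $\mathcal V_+$ is the sum of the even part of $\mathcal E$ and the odd part of $\mathcal E_0$. Hence $\overline{d\mathcal V_+}=\mathcal D\oplus\mathcal H_+$, and the periodic condition has $K=\Pi_+$. Likewise the antiperiodic condition has $K=\Pi_-$.

For $h\in\mathcal H_+$, the components with $I\ni x$ are odd functions of $x$ and vanish on the plane. For $h\in\mathcal H_-$ the other components vanish there. So, for $p$ on the plane,
$$
k_{I,p}\in\mathcal H_-\quad(I\ni x),\qquad k_{I,p}\in\mathcal H_+\quad(I\not\ni x). \tag{10}
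$$
With $K=\Pi_+$, the quantity $Q_I$ takes its Dirichlet value for $I\ni x$ and its Neumann value otherwise. This minimizes every term of (5) and (6) at once. With $K=\Pi_-$ every term is maximized.

**Uniqueness of the extremal conditions.** *If an admissible covariance has $P=P_-$ on a non-empty open piece $\Sigma$ of the hyperplane $x=0$ in $M$, it is the periodic covariance. The same holds for $P_+$ and the antiperiodic covariance.*

Indeed, equality in (7) forces, for $p\in\Sigma$,
$$
\langle k_{I,p},Kk_{I,p}\rangle=0\quad(I\ni x),\qquad
\langle k_{I,p},(\Pi_{\mathcal H}-K)k_{I,p}\rangle=0\quad(I\not\ni x).
$$
Both operators are non-negative, so by (10) $K$ agrees with $\Pi_+$ on all these vectors.

It remains to see that their span is dense. If $h\in\mathcal H$ is orthogonal to all of them, it vanishes on $\Sigma$. The equations $dh=d^*h=0$ express $\partial_xh$ through tangential derivatives, so every derivative of $h$ vanishes on $\Sigma$. Since $h$ is analytic and $M$ is connected, $h=0$. Thus $K=\Pi_+$. The proof for $P_+$ is the same.

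## 4 Attraction, repulsion and the critical temperature

### 4.1 A single critical temperature in every geometry

Write $P_-(T)=P_{bb}(T)-W(T)$, with $W\ge0$. Suppose first that $\Omega$ is star-shaped about the point considered, so that $k\Omega\supset\Omega$ for $k\ge1$. Scaling and (3) give
$$
W(kT;\Omega)=k^4\,W(T;k\Omega)\le k^4\,W(T;\Omega). \tag{11}
$$
Hence $P_-/T^4$ is non-decreasing, for both fields.

This argument fails for regions such as the exterior of two bodies. For the scalar field the conclusion survives in a stronger form.

**Existence and uniqueness of the critical temperature.** *For the scalar field, any open set $\Omega$ and any point of it, there is a finite $T_c\ge0$ such that $P_-(T)<0$ for $0<T<T_c$ and $P_-(T)>0$ for $T>T_c$. If $\mathbb R^3\setminus\Omega$ has positive volume, then $T_c>0$.*

The projections $\Pi_D$, $\Pi_N$ and $\Pi_0$ commute with translations in $\tau$. Therefore $\delta_I^{D,N}=T\sum_{n\in\mathbb Z}\delta_I^{D,N}(\xi_n)$, where $\xi_n=2\pi nT$ and $\delta_I^{D,N}(\xi)$ is the corresponding quantity for the operator $-\Delta+\xi^2$ on $\Omega$. It follows that
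$$
W(T)=T\sum_{n\in\mathbb Z}w(|\xi_n|),\qquad w=\tfrac12\big(\delta^D_x+\delta^N_\tau+\delta^N_y+\delta^N_z\big)\ge0 .
$$
Appendix A proves that there is an absolute constant $0<\gamma<3$ such that, for every $\Omega$,
$$
w(k\xi)\le k^\gamma\,w(\xi)\qquad(k\ge1,\ \xi>0). \tag{12}
$$
The inequality is trivial for $\xi=0$. Summing over $n$ gives
$$
\frac{W(kT)}{(kT)^4}\le k^{\gamma-3}\,\frac{W(T)}{T^4}. \tag{13}
$$
Thus $W/T^4$ decreases strictly wherever it is positive, and it tends to zero as $T\to\infty$. Unless it vanishes identically, it diverges as $T\to0$. It therefore passes the value $\pi^2/90$ only once. If the complement of $\Omega$ has positive volume, formula (A1) below gives $\delta_x^D(\xi)>0$, so $W>0$. This completes the proof.

For $T>T_c$ every admissible boundary condition gives positive pressure at the point. On a mirror plane this threshold is exact. For $T<T_c$ the periodic condition gives $P<0$, the antiperiodic one gives $P\ge P_{bb}>0$, and a mixture of the two gives $P=0$.

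### 4.2 Parallel plates

Take $\Omega=(-L/2,L/2)\times\mathbb R^2$. We first check that (5) is the pressure studied in Ref. [3].

Let $B$ be the Robin matrix determined by $U$. Put $\kappa^2=\xi_n^2+\mathbf q^2$, with $\mathbf q$ the parallel momentum, and $S=(\kappa-B)(\kappa+B)^{-1}$. Summing multiple reflections, the reflected part of the Green function is
$$
\frac1{2\kappa}\,v(x)^{\mathsf T}S\,\big(1-e^{-\kappa L}\sigma_1S\big)^{-1}v(x'),\qquad
v(x)=\begin{pmatrix}e^{-\kappa(L/2+x)}\\e^{-\kappa(L/2-x)}\end{pmatrix}.
$$
Applying $\frac12(\partial_x\partial_{x'}-\kappa^2)$ at $x'=x$ leaves only the cross terms, and gives
$$
P_U=P_{bb}-\frac T2\sum_n\int\frac{d^2q}{(2\pi)^2}\,\partial_L\ln\det\big(1-e^{-\kappa L}\sigma_1S\big). \tag{14}
$$
The determinant equals $h_U(i\kappa)/[e^{\kappa L}h_U^\infty(i\kappa)]$, where $h_U$ is the spectral function of Ref. [3]. So (14) is the Matsubara form of minus the $L$-derivative of the free energy per unit area.

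For $U=S=n_1\sigma_1+n_3\sigma_3$ the determinant is $1-2n_1e^{-\kappa L}+e^{-2\kappa L}$. As $n_1$ goes from $1$ to $-1$, the pressure passes continuously from $P_-$ to $P_+$. Every value allowed by (7), including zero when it is allowed, is thus attained by a lossless scalar condition.

The extremal values follow from the method of images applied to the propagator $1/4\pi^2r^2$. Each polarization contributes equally, and
$$
P_\mp=\frac{\nu}{2\pi^2}\sum_{(j,l)\ne(0,0)}(\pm1)^l\,\frac{j^2\beta^2-3l^2L^2}{(j^2\beta^2+l^2L^2)^3}. \tag{15}
$$
At $T=0$, every admissible condition therefore satisfies, at each point of the midplane,
$$-\frac{\nu\pi^2}{30L^4}\le P\le\frac{7\nu\pi^2}{240L^4}.$$

**The fully repulsive regime.** A periodic mode with normal momentum $k=2\pi n/L$ and frequency $\omega$ has thermal pressure $k^2/[\omega(e^{\omega/T}-1)]$ per unit volume. Summing over modes, with $t=TL$,
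$$
\frac{L^4P_-}{\nu}=-\frac{\pi^2}{30}+4\pi f(t),\qquad f(t)=-t\sum_{n\ge1}n^2\ln\big(1-e^{-2\pi n/t}\big).
$$
The function $f$ increases strictly from $0$ to $\infty$, so $P_-$ vanishes at the unique solution of $f(t)=\pi/120=0.026180\ldots$. Five terms of the series give $f(1.520)\simeq0.026173$ and $f(1.521)\simeq0.02627$. Hence
$$
T_c^P=\frac{1.520\ldots}{L}. \tag{16}
$$
Above (16) the midplane pressure is positive for every admissible condition, for both fields. At (16) only the periodic condition can give a vanishing midplane pressure throughout an open piece of the plane.

When comparing with Ref. [3], note that the vacuum term quoted there, $-\pi^2/15L^4$, belongs to a complex field, while the thermal term belongs to a real one. We count both terms alike.

Sign changes of thermal stresses on tori are known [13]. The periodic energy density vanishes at $TL=2\times0.32893$ [14], which is the reciprocal of the constant in (16), as the exchange $\beta\leftrightarrow L$ requires. What is new here is that (16) is the threshold for all admissible walls.

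**The null energy.** By Section 3.2, the least value of $\rho+P$ on the midplane is the periodic one:
$$
\min(\rho+P)=\frac{2\nu}{\pi^2}\sum_{(j,l)\ne(0,0)}\frac{j^2\beta^2-l^2L^2}{(j^2\beta^2+l^2L^2)^3}.
$$
This increases strictly with $T$, because each mode contributes $(\omega^2+k^2)/[\omega(e^{\omega/T}-1)]$. At $\beta=L$ it vanishes under the exchange $j\leftrightarrow l$, which is the temperature inversion symmetry of Ref. [15]. Therefore
$$
\rho+P\ge0\ \text{ on the midplane for every admissible condition}\quad\Longleftrightarrow\quad T\ge\frac1L. \tag{17}
$$

### 4.3 Walls of any shape at a given distance

Suppose a point lies at distance at least $R$ from the walls. By (3), any admissible covariance is admissible on the ball of radius $R$ around it. The ball is symmetric about every plane through its centre. Its value of $P_-$ is thus the optimal lower bound over all geometries, all admissible conditions and all directions.

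Appendix B gives this value. With $t=TR$,
$$
P_-=\frac{\nu T}{R^3}\left[\frac{\pi^2t^3}{90}-\frac5{8\pi}-\frac1{6\pi}\sum_{n\ge1}(2f_1+f_*)(2\pi nt)\right]. \tag{18}
$$
Here $f_*=f_2$ for the scalar field and $f_*=f_3$ for the electromagnetic field. The positive functions $f_1,f_2,f_3$ are defined in (B1).

The bracket is negative whenever $t^3\le225/4\pi^3=1.8141\ldots$, and in particular for $t\le1.219$. At $t=1.220$ we have $f_1\simeq2.6\times10^{-4}$, $f_2\simeq3.3\times10^{-4}$ and $f_3\simeq2.6\times10^{-4}$ for $n=1$, and the remaining terms total less than $10^{-8}$. The sum is therefore below $10^{-3}$. Since
$$1.220^3=1.8158\ldots>\frac{225}{4\pi^3}+\frac{15}{\pi^3}\,10^{-3},$$
the bracket is positive at $t=1.220$. By (11) it stays positive for larger $t$.

**Universal critical temperature.** *For both fields, at distance at least $R$ from walls of any shape with any admissible condition, the pressure is positive in every direction if $T\ge1.220/R$. For each $T\le1.219/R$, the ball with the periodic condition (9) has negative pressure at its centre.*

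## 5 Conclusions and further comments

The extremal role of periodic and antiperiodic conditions was found in Refs. [2,3] for a four-parameter family on flat plates. We have proved it pointwise, for every mirror-symmetric region and every wall satisfying (1), for both the scalar and the electromagnetic field. No other condition attains the bounds on an open piece of the mirror plane.

The critical temperature of Ref. [3] also extends beyond parallel plates. For the scalar field, (13) shows that it exists and is unique in every geometry. It equals $1.520\ldots/L$ between plates and never exceeds $1.220/R$ at distance $R$ from the walls.

These thresholds refer to the pressure inside the vacuum region. When equal radiation pressure acts from outside, the bounds (7) still hold after subtracting $P_{bb}$. The periodic net pressure between plates is then negative at every temperature, as (14) shows, so nothing here conflicts with the attraction theorems [8,9].

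The results have the following limits.

- The field must be free inside $\Omega$.
- Attractive boundary potentials and symmetry-breaking boundary actions need not satisfy (1).
- For the electromagnetic field, monotonicity of $P_-/T^4$ is proved only in star-shaped regions.
- The extremal conditions link distant points of the wall. For separate material bodies, or without mirror symmetry, the bounds remain valid but we do not claim that they are attained.

## Appendix A: The frequency inequality

We prove (12). Place the spatial point at the origin and fix $\xi>0$.

### A.1 Variational formulas

After removing a phase, $d\phi$ becomes $(\xi\phi,\nabla\phi)$. We regard all spaces as subspaces of $L^2(\mathbb R^3;\mathbb C^4)$, extending by zero. The range of $\Pi_0$ and its complement are
$$
\mathcal F=\{(\xi u,\nabla u):u\in H^1(\mathbb R^3)\},\qquad
\mathcal F^\perp=\{(\xi^{-1}\operatorname{div}J,\,J):J\in H(\operatorname{div};\mathbb R^3)\}.
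$$
The subspace $\mathcal D\subset\mathcal F$ is obtained by requiring $u\in H_0^1(\Omega)$. The subspace $\mathcal N'=L^2(\Omega;\mathbb C^4)\ominus\mathcal N\subset\mathcal F^\perp$ is obtained by requiring $J\in H_0(\operatorname{div};\Omega)$, the closure of $C_c^\infty(\Omega;\mathbb C^3)$. This holds for any open set, because $-\operatorname{div}$ on that domain is the adjoint of $\nabla$ on $H^1(\Omega)$.

For $g$ supported in $\Omega$, Pythagoras' theorem gives
$$
\langle g,(\Pi_0-\Pi_D)g\rangle=\operatorname{dist}(\Pi_0g,\mathcal D)^2,\qquad
\langle g,(\Pi_N-\Pi_0)g\rangle=\operatorname{dist}\big((1-\Pi_0)g,\mathcal N'\big)^2 .
$$

Let $G=e^{-\xi r}/4\pi r$, $u_\tau=\xi G$ and $u_a=\partial_aG$. Choose $\chi\in C_c^\infty(\Omega)$ equal to one near the origin. Let $g$ be smooth and tend to a delta function in the component $I$. Away from the origin, $\Pi_0g$ tends to $\pm(\xi u_I,\nabla u_I)$. Changing the potential $u$ or the flux $J$ on the support of $\chi$ alters neither distance. Hence
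$$
\delta_I^D(\xi)=\min\big\{\|\nabla v\|^2+\xi^2\|v\|^2:\ v-(1-\chi)u_I\in H_0^1(\Omega)\big\}, \tag{A1}
$$
$$
\delta_I^N(\xi)=\min\big\{\|J\|^2+\xi^{-2}\|\operatorname{div}J\|^2:\ J-(1-\chi)\nabla u_I\in H_0(\operatorname{div};\Omega)\big\}. \tag{A2}
$$
The norms are taken over $\mathbb R^3$.

### A.2 Changing the frequency

Rescale lengths so that $\xi=1$, and put $k=1+\varepsilon$ with $0\le\varepsilon\le1$. Primes will denote quantities at frequency $k$. The function
$$
m(r)=\frac{1+kr}{1+r}\,e^{-\varepsilon r}
$$
satisfies $0<m\le1$ and $\nabla G'=m\nabla G$. Consequently
$$
u_x'=m\,u_x,\qquad \nabla u_\tau'=km\,\nabla u_\tau,\qquad \nabla u_a'=m\,\nabla u_a+(\partial_am)\,\nabla u_\tau. \tag{A3}
$$
Write $\eta=1/(1+r)$, $q=1-\eta^2$ and $h=\eta+\eta^2$. From
$$\partial_r\ln m=\varepsilon\left[\frac1{(1+kr)(1+r)}-1\right]$$
we obtain, uniformly in $r$,
$$
\frac{\nabla m}{m}=-\varepsilon q\,\hat r+O(\varepsilon^2),\qquad
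\frac{\nabla\nabla m}{m}=-\varepsilon H+O(\varepsilon^2).
$$
The symmetric matrix $H$ has eigenvalues $2\eta^3,h,h$, so its norm is $h$. Both $m$ and $\partial_am$ are bounded Lipschitz functions, so multiplication by them preserves $H_0^1(\Omega)$ and $H_0(\operatorname{div};\Omega)$.

**The Dirichlet term.** Let $v$ minimize (A1) for $I=x$. By (A3), $mv$ is a trial function at frequency $k$. With $e=|\nabla v|^2+|v|^2$ and $m\le1$, its energy density is at most
$$
e+2\varepsilon\big(|v|^2+|v||\nabla v|\big)+O(\varepsilon^2)e\ \le\ \big[1+(1+\sqrt2)\varepsilon+O(\varepsilon^2)\big]e. \tag{A4}
$$

**The Neumann terms.** These must be treated together. Let $J_\tau,J_y,J_z$ minimize (A2), and set $D_I=\operatorname{div}J_I$. By (A3), the fields
$$
J_\tau'=km\,J_\tau,\qquad J_a'=m\,J_a+(\partial_am)\,J_\tau\quad(a=y,z)
$$
are trial fields at frequency $k$. For $D_I'=k^{-1}\operatorname{div}J_I'$ we find
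$$
D_\tau'=mD_\tau+\nabla m\cdot J_\tau,
$$
$$
D_a'=k^{-1}\big[mD_a+\nabla m\cdot J_a+(\partial_am)D_\tau+(\nabla\partial_am)\cdot J_\tau\big].
$$
At each point define the non-negative numbers
$$
j_0=|J_\tau|,\qquad \sigma_0=|D_\tau|,\qquad j^2=\sum_a|J_a|^2,\qquad \sigma^2=\sum_a|D_a|^2 .
$$
The total energy density is $e=j_0^2+\sigma_0^2+j^2+\sigma^2$. Using $m\le1$ and the Cauchy–Schwarz inequality,
$$
e'\le e+2\varepsilon Y+O(\varepsilon^2)e,\qquad
Y=j_0^2-\sigma^2+q(\sigma_0+j)(j_0+\sigma)+h\sigma j_0. \tag{A5}
$$
Put $c=q^2/3$ and complete squares:
$$
\begin{aligned}
\tfrac32e-Y={}&\tfrac32\big[\sigma_0-\tfrac q3(j_0+\sigma)\big]^2+\tfrac32\big[j-\tfrac q3(j_0+\sigma)\big]^2\\
&+\big(\tfrac12-c\big)j_0^2+\big(\tfrac52-c\big)\sigma^2-(h+2c)\,j_0\sigma .
\end{aligned}
$$
The quadratic form in the last line has $\frac12-c\ge\frac16$, and its determinant is
$$
\big(\tfrac12-c\big)\big(\tfrac52-c\big)-\big(\tfrac h2+c\big)^2=\frac54-q^2-\frac{h^2}4-\frac{q^2h}3 .
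$$
For $0\le\eta\le1$ we have $q^2\le1-\eta^2$ and $h\le2\eta$. It follows that
$$q^2+\frac{h^2}{4}\le1,\qquad q^2h\le2\eta(1-\eta^2)^2\le\frac{32}{25\sqrt5}<\frac35 .$$
The determinant therefore exceeds $1/20$.

Thus $\frac32e-Y$ is positive definite for every $\eta\in[0,1]$. By compactness, $2Y\le\gamma e$ for an absolute constant $\gamma<3$, which we take to be at least $1+\sqrt2$.

Integrating (A4) and (A5) gives
$$
w\big((1+\varepsilon)\xi\big)\le\big[1+\gamma\varepsilon+O(\varepsilon^2)\big]\,w(\xi),
$$
with constants independent of $\Omega$ and $\xi$. For general $k\ge1$, apply this $N$ times with $1+\varepsilon=k^{1/N}$ and let $N\to\infty$. This proves (12).

## Appendix B: The centre of a ball

Let $i_\ell$ and $k_\ell$ be the modified spherical Bessel functions, normalized by $i_0=\sinh s/s$ and $k_0=e^{-s}/s$. In particular,
$$i_1=\frac{s\cosh s-\sinh s}{s^2},\qquad k_1=\frac{(1+s)e^{-s}}{s^2}.$$
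In this appendix primes denote derivatives, and $s=|\xi|R$. Define
$$
f_1=s^3\,\frac{k_1}{i_1},\qquad f_2=-s^3\,\frac{k_1'}{i_1'},\qquad f_3=-s^3\,\frac{(sk_1)'}{(si_1)'}. \tag{B1}
$$
Their values at $s=0$ are $3$, $6$ and $3/2$.

**Scalar field.** For $\xi>0$ the reflected Green function is
$$
-\frac{\xi}{4\pi}\sum_\ell(2\ell+1)\,c_\ell\,i_\ell(\xi r_1)\,i_\ell(\xi r_2)\,P_\ell(\hat r_1\cdot\hat r_2),
$$
with $c_\ell=k_\ell/i_\ell$ for Dirichlet conditions and $c_\ell=k_\ell'/i_\ell'$ for Neumann conditions. Only $\ell=0,1$ contribute at the centre, and
$$
\delta_\tau^N=\frac{f_1}{4\pi R^3},\qquad \delta_a^D=\frac{f_1}{12\pi R^3},\qquad \delta_a^N=\frac{f_2}{12\pi R^3}.
$$
At $\xi=0$ the component $F_\tau$ is absent, so $\delta_\tau^N(0)=0$. The other two formulas give the static dipole values $1/4\pi R^3$ and $1/2\pi R^3$. Substitution in (8) yields (18) with $\nu=1$.

**Electromagnetic field.** Use temporal gauge for $\xi>0$. A point current $\mathbf e$ at the centre produces
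$$
\nabla\times\mathbf A=-\frac{\xi^2}{4\pi}\big[k_1(\xi r)+c\,i_1(\xi r)\big]\,\hat r\times\mathbf e .
$$
A magnetic wall requires $c=-k_1/i_1$, and an electric wall requires $c=-(sk_1)'/(si_1)'$. The reflected part satisfies
$$\xi^2\mathbf A(0)=-\nabla\times\nabla\times\mathbf A(0)=-\frac{c\,\xi^3}{6\pi}\,\mathbf e .$$
Hence
$$
\delta^N_{\tau a}=\frac{f_1}{6\pi R^3},\qquad \delta^D_{\tau a}=\frac{f_3}{6\pi R^3}.
$$
These also hold at $\xi=0$, where $F_{\tau a}=-\partial_aA_\tau$ reduces to the static scalar problem.

On the product of a circle and a ball every closed two-form is exact. Hodge duality therefore gives $\Pi_D=1-*\Pi_N*^{-1}$, and similarly $\Pi_0=1-*\Pi_0*^{-1}$ in empty space. For the magnetic components it follows that $\delta^D_{ab}=f_1/6\pi R^3$ and $\delta^N_{ab}=f_3/6\pi R^3$. Substitution in (8) yields (18) with $\nu=2$.
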